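\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Differential equations with an unconditional basis\\ of polynomial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the determinate positive measures $\mu$ on the real line for which some equation of finite order
$$\sum_{j=0}^{r}a_j(x)y^{(j)}(x)=\lambda_n y(x)$$
has polynomial solutions $\{y_n\}_{n=0}^{\infty}$, $\deg y_n=n$, that form an unconditional basis of $L^2(\mu)$. No orthogonality, symmetry or recurrence relation is assumed. Up to an affine change of variable these measures are exactly
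$$h(x)w(x)\,dx+\text{masses at the finite endpoints},$$
where $w$ is a Hermite, Laguerre or Jacobi weight and $h$ is bounded above and away from zero. All real parameters $\alpha,\beta>-1$ occur, with or without masses. The ratio $\sup h/\inf h$ is at most the essential condition number of the Gram matrix of the basis. If this matrix is a compact perturbation of the identity, then $h$ is constant and a mass requires a nonnegative integer exponent, so that $\mu$ solves Krall's original problem.
\end{abstract}

\begin{tabular}{ll}
Keywords: & Differential equations, Generalized Jacobi polynomials, Riesz bases.\\[2mm]
\multicolumn{2}{l}{2020 Mathematics Subject Classification: Primary 33C47; Secondary 34L10, 42C05.}
\end{tabular}

\section{Introduction}

T.H.~Koornwinder \cite{Koorn} studied the orthogonal polynomials for the measures
\begin{equation}\label{Koornw}
(1-x)^{\alpha}(1+x)^{\beta}dx+M\delta_{-1}+N\delta_{1}\quad\text{and}\quad x^{\alpha}e^{-x}dx+M\delta_0
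\end{equation}
on $[-1,1]$ and $[0,\infty)$, where $\alpha,\beta>-1$ and $M,N\ge0$. J.~Koekoek and R.~Koekoek \cite{KKLag,KKJac} found spectral differential equations for these polynomials. Their equations have finite order precisely when every endpoint that carries a mass has a nonnegative integer exponent.

Behind that work lies the question of H.L.~Krall \cite{Krall}: which orthogonal polynomials are eigenfunctions of a differential operator of finite order? For positive measures Magnus conjectured that only the Hermite weight and measures of the form (\ref{Koornw}) occur; see the survey \cite{EKLW}. Kwon and Lee \cite{KL} proved this for compact support. For measures of Nevai class the leading coefficient of the operator was found in \cite{BRS}. Castillo and Shapiro \cite{CS} recently solved the whole problem, and they also classified the polynomial eigenfunctions that satisfy a three-term recurrence relation.

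These results start from an exact algebraic identity, either the symmetry of the operator or a recurrence relation. To expand functions in eigenfunctions one needs much less, namely an unconditional basis. For operators that are not self-adjoint this is the usual substitute for orthogonality; see \cite{Minkin} for two-point boundary value problems and \cite{AM} for perturbations of the harmonic oscillator. The property survives when the measure is multiplied by an arbitrary function bounded above and away from zero, so it gives no exact identity to start from.

In this paper we solve Krall's problem for determinate measures with orthogonality replaced by the unconditional basis property. Up to such bounded factors we obtain the Hermite weight and the whole family (\ref{Koornw}), without any integrality condition. The integrality found in \cite{KKLag,KKJac} returns as soon as the basis is orthonormal modulo compact operators. To the best of our knowledge neither statement was known before, even for compact support.

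Several ideas in the proofs come from elsewhere. The algebraic equation (\ref{eik}) is of the kind used by Bergkvist and Rullg{\aa}rd \cite{BR} and in \cite{BRS}. The rational dependence of the top coefficients on the degree is standard; see for instance \cite{CS}. Section 6 adapts the classical translation argument which shows that the trigonometric system is unconditional in a weighted $L^2$ space only for weights bounded above and below. Section 8 uses a form of Friedrichs' method of similar operators. The reflection of an indicial polynomial at the end of section 9 appears in \cite{CS} for exactly symmetric operators.

\section{The main results}

Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments, and write $\|\cdot\|$ for the norm of $L^2(\mu)$. We consider equations
\begin{equation}\label{DV}
Ly_n=\lambda_ny_n,\qquad L=\sum_{j=0}^{r}a_j(x)D^j,\qquad D=\frac{d}{dx},\quad r\ge1,\quad a_r\not\equiv0,
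\end{equation}
where $y_n$ is a polynomial of degree $n$ for $n=0,1,2,\ldots$. Then $a_j$ is a polynomial of degree at most $j$. All coefficients may be complex.

We normalize $\|y_n\|=1$ and denote the Gram matrix of $\{y_n\}$ by $G$. The sequence is an unconditional basis if and only if it is a Riesz basis \cite[Chapter VI]{GK}. This means that it is complete and that $G$ is bounded and invertible on $\ell^2$. In that case let $\kappa_-$ and $\kappa_+$ be the smallest and the largest point of the essential spectrum of $G$, and put $\kappa=\kappa_+/\kappa_-$.

The three classical cases are listed below. The last three columns are used only in the proofs.
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & E & w(x) & s(x) & \xi(z) & \phi(x) & \eta_n\\
\hline\hline
\text{H} & \R & e^{-x^2} & -1 & -iz & x & \\
\hline
\text{L} & [0,\infty) & x^{\alpha}e^{-x} & -x & 2\sqrt{-z} & 2\sqrt{x} & \sqrt{n}\\
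\hline
\text{J} & [-1,1] & (1-x)^{\alpha}(1+x)^{\beta} & x^2-1 & \log(z+\sqrt{z^2-1}) & -\arccos x & n\\
\hline
\end{array}$$

\begin{theorem}\label{T1}
Let $\mu$ be determinate. There is an equation (\ref{DV}) whose solutions $\{y_n\}$ form an unconditional basis of $L^2(\mu)$ if and only if, after an affine change of variable,
\begin{equation}\label{mu}
d\mu=h(x)w(x)\,dx+\text{nonnegative masses at the finite endpoints of }E,
\end{equation}
where $E$ and $w$ are of type H, L or J, $\alpha,\beta>-1$, and $0<\operatorname{ess\,inf}h\le\operatorname{ess\,sup}h<\infty$. For every such equation the order $r=2m$ is even, $a_r$ is a constant multiple of $s^m$, and
\begin{equation}\label{osc}
\operatorname{ess\,sup}h\le\kappa\,\operatorname{ess\,inf}h.
\end{equation}
\end{theorem}

The equations we construct are explicit. Let $\A_{\alpha,\beta}$ be the Jacobi operator (\ref{class}) and let $M,N>0$. Then for the first measure in (\ref{Koornw}) one may take
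$$L=(x^2-1)\,(\A_{\alpha+2,\beta+2}+1)^k\,\A_{2\alpha+3,2\beta+3}\,D^2$$
with any sufficiently large integer $k$, whether or not $\alpha$ and $\beta$ are integers.

\begin{theorem}\label{T2}
For a determinate measure $\mu$ the following are equivalent.
\begin{enumerate}
\item[(i)] The solutions of some equation (\ref{DV}) form a Riesz basis of $L^2(\mu)$ with $G-I$ compact.
\item[(ii)] The solutions of some equation (\ref{DV}) are orthogonal in $L^2(\mu)$.
\item[(iii)] After an affine change of variable $\mu$ has the form (\ref{mu}), with $h$ constant and with a nonnegative integer exponent at every endpoint that carries a mass.
\end{enumerate}
If an endpoint with exponent $\alpha$ carries a mass, then every equation as in (i) has order $r\ge2\alpha+4$.
\end{theorem}

The equivalence of (ii) and (iii) is known \cite{KKLag,KKJac,KL,CS}. What is new in Theorem \ref{T2} is that (i) suffices. From those papers we use only the implication (iii)$\Rightarrow$(ii) of \cite{KKLag,KKJac}.

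The necessity in Theorem \ref{T1} is proved in sections 4--7 and the sufficiency in section 8. Theorem \ref{T2} is proved in section 9. In section 10 we show that (\ref{osc}) is sharp and that determinacy cannot be omitted.

\section{The classical polynomials and some general facts}

We collect the known results that we need; see \cite{Szego} and \cite{Akh}. The letters $C$ and $c$ denote positive constants that do not depend on $n$ and may change from line to line.

The Laguerre and Jacobi polynomials are eigenfunctions of
\begin{equation}\label{class}
\begin{aligned}
\A_{\alpha}&=-xD^2+(x-\alpha-1)D,\\
\A_{\alpha,\beta}&=(x^2-1)D^2+[(\alpha+1)(x+1)+(\beta+1)(x-1)]D,
\end{aligned}
\end{equation}
with eigenvalues $n$ and $n(n+\alpha+\beta+1)$. In the table $\xi$ is the branch with $\re\xi>0$ in the upper half-plane. It satisfies $\xi'^{\,2}=1/s$, and $\xi=-i\phi$ on $E$.

For the Laguerre polynomials $L_n=L_n^{(0)}$ and the Chebyshev polynomials $T_n$ we have, uniformly on compact subsets of the upper half-plane,
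\begin{equation}\label{Perron}
\log|L_n(z)|=\sqrt n\,\re\xi(z)+O(\log n),\qquad \log|T_n(z)|=n\re\xi(z)+O(1),
\end{equation}
with $\xi$ of type L and J respectively \cite[Theorem 8.22.3]{Szego}. The power series gives $|L_n(z)|\le e^{2\sqrt{n|z|}}$.

For $\gamma>0$ let
$$\Phi_n(x)={}_1F_1(-n;\gamma+1;x)\ \text{ in case L},\qquad \Phi_n(x)={}_2F_1(-n,n+\gamma+1;\gamma+1;x)\ \text{ in case J}.$$
Then $\Phi_n(t/\eta_n^2)\to\Phi(t)={}_0F_1(;\gamma+1;-t)$ locally uniformly in $\C$. The derivatives of $\Phi_n$ are again Laguerre or Jacobi polynomials. Hence \cite[Theorems 7.6.4 and 7.32.2]{Szego} and the Laguerre norms give, for fixed $j$,
\begin{equation}\label{Phi}
\begin{aligned}
&|\Phi_n^{(j)}(x)|\le C\eta_n^{2j}(1+\eta_n^2x)^{-\gamma/2},\quad 0\le x\le1,\\
&\int_1^{\infty}|\Phi_n^{(j)}|^2x^{\gamma}e^{-x}dx\le C\eta_n^{2j-2\gamma}\quad\text{in case L}.
\end{aligned}
\end{equation}

For a general measure $\mu$ let $p_n$ and $P_n$ be the orthonormal and the monic orthogonal polynomials, with
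$$xp_n=A_{n+1}p_{n+1}+B_np_n+A_np_{n-1},\qquad \|P_n\|=\|1\|A_1\cdots A_n.$$
Then $P_n$ is the characteristic polynomial of the $n\times n$ section $J_n$ of the Jacobi matrix. An interval that does not meet $\supp\mu$ contains at most one zero of $P_n$. We put
$$K_n(z)=\sum_{k=0}^n|p_k(z)|^2=\max\{|p(z)|^2:\ \deg p\le n,\ \|p\|=1\}.$$
The Christoffel--Darboux formula gives $K_{n-1}(z)\le A_n|p_n(z)p_{n-1}(z)|/|\im z|$, and therefore
\begin{equation}\label{CD}
|p_n(z)|^2\le K_n(z)\le\left(1+\frac{A_n^2}{(\im z)^2}\right)|p_n(z)|^2,\qquad z\notin\R.
\end{equation}
The measure is determinate if and only if $K_n(i)\to\infty$. In that case the polynomials are dense in $L^2(\mu)$.

\section{Some estimates for the polynomial solutions}

In sections 4--7 the measure $\mu$ is determinate and the solutions of (\ref{DV}) form a Riesz basis. Let $Y_n$ be the monic multiple of $y_n$. Since $\|\sum c_ky_k\|^2\asymp\sum|c_k|^2$, we have for all $z$ and for $\deg p\le n$
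\begin{equation}\label{Riesz}
K_n(z)\asymp\sum_{k=0}^n|y_k(z)|^2,\qquad \|Lp\|\le C\max_{k\le n}|\lambda_k|\,\|p\|,\qquad \|P_n\|\le\|Y_n\|\le C\|P_n\|.
\end{equation}

We can write $Lx^j=\lambda_jx^j+\sum_{l=1}^re_l(j)x^{j-l}$, where $\lambda_j$ and $e_l(j)$ are polynomials in $j$ of degree at most $r$. The degree $d$ of $\lambda_j$ is positive, since otherwise $L$ would be a scalar. We put
$$\sigma_n=|\lambda_n|^{1/r}=c\,n^{d/r}(1+O(1/n)).$$
Statements that involve $\sigma_n$ refer to large $n$.

The coefficients of $Y_n=\sum c_jx^j$ satisfy $(\lambda_n-\lambda_j)c_j=\sum_le_l(j+l)c_{j+l}$. For large $n$ we have $|\lambda_n-\lambda_j|\ge c$ for all $j<n$. Hence
\begin{equation}\label{crude}
|Y_n(i)|\le e^{Cn\log n}.
\end{equation}
The same recursion shows that $c_{n-1}$ and $c_{n-2}$ are rational functions of $n$ for large $n$. So are the sum $R_1(n)$ of the zeros of $Y_n$ and the sum $R_2(n)$ of their squares.

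Write $Y_n=P_n+t_1P_{n-1}+t_2P_{n-2}+\cdots$. By (\ref{Riesz}) we have $|t_1|\le CA_n$ and $|t_2|\le CA_nA_{n-1}$. Expanding $\log(Y_n/P_n)$ at infinity gives
$$R_1(n)-\tr J_n=-t_1,\qquad R_2(n)-\tr J_n^2=t_1^2-2t_2-2t_1B_{n-1}.$$
With $S_n=(\tr J_n^2)^{1/2}$ it follows that
\begin{equation}\label{traces}
|R_1(n)-\tr J_n|\le CA_n,\qquad |R_2(n)-S_n^2|\le CA_n(A_n+S_n).
\end{equation}

We now show that
\begin{equation}\label{poly}
A_n+|B_n|=O(n^C).
\end{equation}
Choose $q$ with $|R_2(n)|\le n^{2q}$ for large $n$, and suppose that $S_n\ge2n^q$ for some large $n$. Then (\ref{traces}) gives $A_n\ge cS_n$, so that
$$S_{n+1}\ge(1+2c^2)^{1/2}S_n\ge2(n+1)^q.$$
By induction $A_k$ grows at least exponentially, and so $\|Y_k\|\ge e^{ck^2}$ for large $k$. With (\ref{crude}) this gives $\sum|y_k(i)|^2<\infty$, which contradicts determinacy by (\ref{Riesz}). Hence $S_n<2n^q$ for all large $n$, and (\ref{poly}) follows.

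Let $Z$ be the set of zeros of $a_r$, and let $v_n(z)$ be the Euclidean norm of the vector $(\sigma_n^{-j}y_n^{(j)}(z))_{j=0}^{r-1}$. On compact subsets of $\C\setminus Z$ this vector satisfies a linear system with coefficients $O(\sigma_n)$. Therefore
\begin{equation}\label{Gron}
v_n(z')\le e^{C\sigma_n\ell}v_n(z)
\end{equation}
whenever $z$ and $z'$ are joined by a path of length $\ell$ in a fixed compact subset of $\C\setminus Z$.

By (\ref{Riesz}) and (\ref{poly}), both $L$ and multiplication by $x$ have norm $O(n^C)$ on the polynomials of degree at most $n$. The $(r-1)$-fold commutator of $L$ with $x$ is $r!\,a_rD+(r-1)!\,a_{r-1}$, so the same bound holds for $a_rD$. It then holds for each $a_r^jD^j$, because
$$a_r^{j+1}D^{j+1}=(a_rD-ja_r')\,a_r^jD^j.$$
Thus $\sum_nn^{-C}\|a_r^jy_n^{(j)}\|^2<\infty$ for $j<r$ and a suitable $C$. We conclude that
\begin{equation}\label{jets}
v_n(x)=O(n^C)\quad\text{for $\mu$-almost every }x\notin Z.
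\end{equation}

\section{The support of the measure and the leading coefficient}

Put $U_n(z)=(2\sigma_n)^{-1}\log K_n(z)$. Since $K_n\ge p_0^2$, we have $U_n\ge-o(1)$. The points at which (\ref{jets}) holds are dense in the nonempty set $\supp\mu\setminus Z$. By (\ref{Riesz}), (\ref{Gron}) and the maximum principle, the $U_n$ are locally bounded above in $\C$. Moreover, every $x\in\supp\mu\setminus Z$ has a neighbourhood in which
\begin{equation}\label{Uzero}
\limsup U_n(z)\le C|z-x|.
\end{equation}
By (\ref{CD}) and (\ref{poly}), $U_n$ differs from the harmonic function $\sigma_n^{-1}\log|p_n|$ by $o(1)$, locally uniformly in the upper half-plane.

The sums $Q_n=\sum_{k\le n}|y_k(i)|^2$ tend to infinity, while $\prod_{n\ge2}(1-n^{-2})>0$. Hence $|y_n(i)|^2\ge n^{-2}Q_n$ for infinitely many $n$. Among these $n$ we choose a subsequence along which
\begin{equation}\label{limit}
U_n\to U,\qquad F_n=\frac{p_n'}{\sigma_np_n}\to F=U_x-iU_y
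\end{equation}
locally uniformly in the upper half-plane. Here $U\ge0$ is harmonic and $\im F\le0$. We claim that
\begin{equation}\label{eik}
a_r(z)F(z)^r=\epsilon,\qquad\text{where }\epsilon=\lim\lambda_n/|\lambda_n|.
\end{equation}

To see this, put $f_n=y_n/p_n$. By (\ref{Riesz}), (\ref{CD}) and (\ref{poly}) we have $f_n=O(n^C)$ on compact subsets of the upper half-plane. Along the subsequence $|f_n(i)|\ge c/n$. By the two-constants theorem, the maximum of $|f_n|$ on any fixed disc in the upper half-plane is at least $n^{-C}$, with $C$ depending on the disc.

Fix $z_0$ with $\im z_0>0$, and let $z_n$ maximize $|f_n(z)|\exp(-\sigma_n^{1/2}|z-z_0|)$ on a small closed disc about $z_0$. Since $\log n=o(\sigma_n^{1/2})$, the preceding bounds give $z_n\to z_0$. By maximality, $|f_n(z)|\le e|f_n(z_n)|$ for $|z-z_n|\le\sigma_n^{-1/2}$. Cauchy's inequality then gives
$$f_n^{(j)}(z_n)/f_n(z_n)=O(\sigma_n^{j/2}).$$
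From (\ref{limit}) we get $p_n^{(j)}/(\sigma_n^jp_n)\to F^j$ by induction on $j$. Leibniz' rule now shows that $y_n^{(j)}(z_n)/(\sigma_n^jy_n(z_n))\to F(z_0)^j$. Substituting this in (\ref{DV}) proves (\ref{eik}).

By (\ref{eik}), $F$ has no zeros and continues analytically across each component $I$ of $\R\setminus Z$. There are two possibilities.

If $I\subset\supp\mu$, then $U=0$ on $I$ by (\ref{Uzero}). So $F$ is purely imaginary on $I$.

Otherwise $I$ contains an interval $(x-\delta,x+\delta)$ that does not meet $\supp\mu$. This interval contains at most one zero of $p_n$. The partial fraction expansion of $F_n$ therefore gives, for $0<y<\delta$,
$$|\im F_n(x+iy)|\le\frac{1}{\sigma_ny}+\frac{2y}{\delta}|\im F_n(x+i\delta)|.$$
Hence $F$ is real at all such points $x$, and by analyticity on all of $I$. Then $U$ extends by reflection to a nonnegative, nonconstant harmonic function near $I$. So $U>0$ on $I$, and $I$ does not meet $\supp\mu$ by (\ref{Uzero}).

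Thus $s_1=F^{-2}$ is real on $\R\setminus Z$ and satisfies $s_1^r=a_r^2/\epsilon^2$. By reflection $s_1$ is a real polynomial. It has no nonreal zeros, and
$$\supp\mu\setminus Z=\{x\in\R: s_1(x)<0\}.$$
Since $\im F\le0$ and $F\not\equiv0$, the Nevanlinna representation gives $|F(iy)|\ge c/y$ for $y\ge1$. Hence $\deg s_1\le2$. If $\deg s_1=2$, then $F(z)\sim c/z$ at infinity, and $\im F\le0$ forces $c>0$. As $s_1$ takes negative values, it then has two distinct real zeros.

After an affine change of variable we therefore have $\supp\mu=E$, $F=c\,\xi'$ and $U=c\re\xi$ with $c>0$, for one of the three rows of the table.

In the cases L and J, the relation $s_1^r=a_r^2/\epsilon^2$ shows that $r$ is even. In case H, $a_r$ is constant and $a_r(-ic)^r=\epsilon$. The same argument for the complex conjugate of (\ref{DV}) gives $a_r(ic')^r=\epsilon$ with $c'>0$. So $r$ is even here too.

We write $r=2m$ and multiply $L$ by a constant so that $a_r=s^m$. Then (\ref{eik}) gives $c=\epsilon=1$. In particular $\lambda_n$ has a positive leading coefficient, and along a subsequence
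\begin{equation}\label{growth}
\frac{\log K_n(z)}{2\sigma_n}\to\re\xi(z)>0,\qquad \im z>0.
\end{equation}

\section{The computation of the weight function}

On the interior $E^\circ$ of $E$ we use $\phi$ as the independent variable; note that $\phi'=|s|^{-1/2}$. We substitute
$$y_n=Wg_n,\qquad W(x)=|s(x)|^{(r-1)/4}\exp\left(-\frac1r\int\frac{a_{r-1}}{a_r}\,dx\right).$$
This removes the derivative of order $r-1$, and (\ref{DV}) becomes
\begin{equation}\label{normal}
(-1)^mg_n^{(r)}+\sum_{j=0}^{r-2}b_j(\phi)g_n^{(j)}=\rho_n^rg_n
\end{equation}
with smooth $b_j$. Here $\rho_n=\lambda_n^{1/r}=c\,n^{d/r}(1+O(1/n))$, and $\im\rho_n$ has a finite limit $\tau$.

We use Birkhoff's theorem \cite[\S4]{Naimark}. On a compact interval, and for large $\rho_n$ in a half-strip about the positive axis, (\ref{normal}) has a fundamental system indexed by the $r$-th roots of unity $\omega$, whose $j$-th derivatives are
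$$(i\omega\rho_n)^je^{i\omega\rho_n\phi}(1+O(1/\rho_n)),\qquad 0\le j<r.$$

Fix a compact interval $I\subset\phi(E^\circ)$. Choose a point on each side of $I$ at which (\ref{jets}) holds, and expand $g_n$ in this fundamental system between the two points. Inverting a Vandermonde matrix shows that each term of the expansion is $O(n^C)$ at both points. The terms with $\omega\ne\pm1$ grow or decay at a rate at least $c\sigma_n$, so they are $O(e^{-c\sigma_n})$ on $I$. Hence $v_n=O(n^C)$ uniformly on compact subsets of $E^\circ$, and on $I$ we have
\begin{equation}\label{WKB}
g_n(\phi)=c_n^+e^{i\rho_n\phi}+c_n^-e^{-i\rho_n\phi}+\varepsilon_n(\phi),\qquad
\sup_I|\varepsilon_n|\le C\left(\frac{c_n}{\sigma_n}+e^{-c\sigma_n}\right),
\end{equation}
where $c_n=\max(|c_n^+|,|c_n^-|)$. For the finitely many small $n$ we put $c_n^{\pm}=0$ and $\varepsilon_n=g_n$.

Let $\tilde\mu$ be the image under $\phi$ of the restriction of $|W|^2\mu$ to $E^\circ$. Write its Lebesgue decomposition as $\tilde\mu=h\,d\phi+\tilde\mu_s$. We shall prove in five steps that $\tilde\mu_s=0$ and that $h$ satisfies (\ref{osc}).

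\medskip
{\bf Step 1.} {\em Let $\nu$ be a complex measure on $I$ with $\sum|\int g_n\,d\nu|^2<\infty$. Then $\nu=f\tilde\mu$ for some $f\in L^2(\tilde\mu)$, and the functional $p\mapsto\int(p/W)\,d\nu$ on $L^2(\mu)$ has norm $\|f\|_{L^2(\tilde\mu)}$.}

Write the functional as $\int p\,d\nu_1$, where $\nu_1$ has compact support in $E^\circ$. It is bounded because $\{y_n\}$ is a Riesz basis. So it equals $\int pf_1\,d\mu$ for some $f_1\in L^2(\mu)$.

Put $\mu_1=\mu+|\nu_1|$. Since $K_n=O(n^C)$ on $\supp\nu_1$, we have $\int|p|^2d\mu_1\le Cn^C\|p\|^2$ for $\deg p\le n$. The quantity $K_n(i)$ formed with $\mu_1$ is therefore at least $K_n(i)/(Cn^C)$, which is unbounded by (\ref{growth}). Hence $\mu_1$ is determinate and the polynomials are dense in $L^2(\mu_1)$. The measure $\nu_1-f_1\mu$ has a density in $L^2(\mu_1)$ and annihilates the polynomials, so it vanishes. Returning to the variable $\phi$ gives the assertion.

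\medskip
{\bf Step 2.} For a smooth function $\psi$ supported inside $I$ and for real $\Omega$, put
$$\ell_n(\psi,\Omega)=\int g_n\psi\,e^{-i\Omega\phi}d\phi,\qquad
\Sigma(\psi,\Omega)=\sum_{n}|\ell_n(\psi,\Omega)|^2,\qquad
\mathcal N(\psi)=\int\frac{|\psi|^2}{h}\,d\phi.$$
Repeated integration by parts with (\ref{normal}) shows that $\ell_n(\psi,\Omega)$ decays faster than any power of $n$. So Step 1 applies to $\nu=\psi e^{-i\Omega\phi}d\phi$. It shows that $h>0$ almost everywhere, that $1/h$ is locally integrable, and that the functional has squared norm $\mathcal N(\psi)$ for every $\Omega$. In particular
\begin{equation}\label{Bessel}
\Sigma(\psi,\Omega)\le C\,\mathcal N(\psi)\qquad\text{for all }\Omega.
\end{equation}

Let $T:\ell^2\to L^2(\mu)$ send the unit vectors to the $y_n$. Then $\sum|\langle f,y_n\rangle|^2=\langle TT^*f,f\rangle$, and $TT^*$ is unitarily equivalent to $G=T^*T$. As $|\Omega|\to\infty$ our functionals tend weakly to zero, by the Riemann--Lebesgue lemma. Hence
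\begin{equation}\label{frame}
\kappa_-\mathcal N(\psi)-o(1)\le\Sigma(\psi,\Omega)\le\kappa_+\mathcal N(\psi)+o(1),\qquad|\Omega|\to\infty.
\end{equation}

\medskip
{\bf Step 3.} {\em We have $\sum c_n^2/\sigma_n^2<\infty$, and hence $\sum\sup_I|\varepsilon_n|^2<\infty$.}

Fix $\psi\ge0$ with $\psi\not\equiv0$, and a small $\delta>0$. Choose the sign for which $c_n=|c_n^{\pm}|$. If $n$ is large and $|\Omega\mp\re\rho_n|\le\delta$, then (\ref{WKB}) gives
$$|\ell_n(\psi,\Omega)|\ge c\,c_n-Ce^{-c\sigma_n}.$$
Indeed, the chosen exponential contributes at least $c\,c_n$, and the other one contributes $o(c_n)$. Integrating over these $\Omega$ and summing over $n$, we obtain from (\ref{Bessel})
$$\sum\frac{c_n^2}{\sigma_n^2}\le C+C\int_{\R}\frac{\Sigma(\psi,\Omega)}{1+\Omega^2}\,d\Omega<\infty.$$

\medskip
{\bf Step 4.} {\em The singular part $\tilde\mu_s$ vanishes.}

Suppose that the restriction $\nu$ of $\tilde\mu_s$ to a compact subinterval of the interior of $I$ is nonzero. Since $\nu\le\tilde\mu$, we have $\sum|\int g_n\,d\nu|^2<\infty$. For small $t$, (\ref{WKB}) gives on $\supp\nu$
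$$g_n(\phi+t)+g_n(\phi-t)=2\cos(\rho_nt)\,g_n(\phi)+O(\sup\nolimits_I|\varepsilon_n|),$$
and $\cos(\rho_nt)$ is bounded. By Step 3, the sum $\nu_t+\nu_{-t}$ of the two translates of $\nu$ satisfies the hypothesis of Step 1. So $\nu_t$ is absolutely continuous with respect to $\tilde\mu$ for all small $t$.

But $\nu$ is carried by a Borel set $X\subset\supp\nu$ of Lebesgue measure zero. By Fubini's theorem $\tilde\mu(X+t)=0$ for almost all small $t$, whereas $\nu_t(X+t)>0$. This is a contradiction. Since $I$ is arbitrary, $\tilde\mu_s=0$.

\medskip
{\bf Step 5.} {\em The function $h$ satisfies (\ref{osc}).}

Put $\hat\psi(\zeta)=\int\psi e^{-i\zeta\phi}d\phi$. As $\Omega\to+\infty$, the sequence $(\ell_n(\psi,\Omega))_n$ differs from $(c_n^+\hat\psi(\Omega-\rho_n))_n$ by $o(1)$ in $\ell^2$. For the terms $\varepsilon_n$ this follows from Step 3, the Riemann--Lebesgue lemma and dominated convergence. For the terms $c_n^-$ it follows from Step 3 and the bound $|\hat\psi(\Omega+\rho_n)|\le C/(\Omega+\sigma_n)$.

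Let $\psi_t=\psi(\cdot-t)$ also be supported inside $I$. Passing from $\psi$ to $\psi_t$ multiplies $|\hat\psi(\Omega-\rho_n)|$ by $e^{-t\im\rho_n}$. This factor tends to $e^{-t\tau}$, and each fixed term tends to zero as $\Omega\to+\infty$. Therefore
$$\Sigma(\psi_t,\Omega)=e^{-2t\tau}\,\Sigma(\psi,\Omega)+o(1).$$
By (\ref{frame}) we get $\mathcal N(\psi_t)\le\kappa e^{-2t\tau}\mathcal N(\psi)$. Letting $\Omega\to-\infty$ gives the same inequality with $-\tau$ in place of $\tau$. Hence
$$\mathcal N(\psi_t)\le\kappa\,\mathcal N(\psi).$$
The interval $I$ is arbitrary, so we may let $\psi$ and $\psi_t$ concentrate at any two Lebesgue points of $1/h$. This gives $h(\phi_1)\le\kappa h(\phi_2)$ for almost all $\phi_1,\phi_2$. Since $0<h<\infty$ almost everywhere, $h$ is bounded above and away from zero and satisfies (\ref{osc}).

\medskip
We have now shown that on $E^\circ$
$$d\mu=h\,w_1\,dx,\qquad w_1=\frac{\phi'}{|W|^2}=|s|^{-m}\exp\left(\frac1m\re\int\frac{a_{r-1}}{s^m}\,dx\right).$$
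By partial fractions, $w_1$ equals $e^{-V}$, $x^{\alpha}e^{-V}$ or $(1-x)^{\alpha}(1+x)^{\beta}e^{-V}$ in the three cases. Here $\alpha$ and $\beta$ are real, and $V$ is a real rational function whose finite poles are endpoints of $E$. In case J the function $V$ is bounded at infinity, since $\deg a_{r-1}<r$.

\section{The behaviour of the weight function at the endpoints}

We begin with the infinite endpoints in the cases H and L. Since the moments are finite, the polynomial part of $V$ has some degree $k\ge1$ and tends to $+\infty$ at these endpoints. In case H the degree $k$ is even.

Put $X=n^{1/k}$, and let $\deg p\le n$ and $\|p\|=1$. Then $\int_X^{2X}|p|^2dx\le e^{Cn}$. Expanding $p$ in Legendre polynomials on $[X,2X]$ gives
$$|p(z)|\le(C|z|/X)^n,\qquad|z|\ge X.$$
Taking $p=p_n$ and letting $z\to\infty$, we find $\|P_n\|\ge(cX)^n$. For a large constant $\Lambda$ we also find
$$\int_{|x|>\Lambda X}x^2|p|^2d\mu\le CX^3\int_{\Lambda}^{\infty}t^2\left(C^2t^2e^{-ct^k}\right)^ndt\le1.$$
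Hence $\|xp\|\le CX$, so that $A_n$ and the operator norm of $J_n$ are $O(X)$. On the other hand
$$S_{n+1}^2\ge2n(A_1\cdots A_n)^{2/n}\ge cnX^2.$$
Thus $S_n^2\asymp n^{1+2/k}$, and (\ref{traces}) gives $|R_2(n)|\asymp n^{1+2/k}$. Since $R_2$ is rational, $2/k$ is an integer. In case H this means $k=2$.

In case L the matrix $J_n$ is positive, so $\tr J_n\ge S_n^2/\|J_n\|\ge cnX$. Then $|R_1(n)|\asymp n^{1+1/k}$ by (\ref{traces}), and $k=1$.

After a further affine change of variable, the polynomial part of $V$ is $x^2$ or $x$ up to a constant. We again normalize $L$ by $a_r=s^m$, so that (\ref{growth}) remains valid. This completes case H.

Next we show that in the cases L and J
\begin{equation}\label{sigma}
\sigma_n\le\eta_n+O(1).
\end{equation}
In case J this is clear, since $\lambda_n=n^r+O(n^{r-1})$. In case L, for each $\delta>0$ the measure $\mu$ dominates a positive multiple of $e^{-(1+\delta)x}dx$ on $(\delta,\infty)$. Hence
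$$K_n(i)\le C\sum_{j\le n}|L_j((1+\delta)(i-\delta))|^2.$$
Using (\ref{Perron}) and letting $\delta\to0$, we get $\limsup(2\sqrt n)^{-1}\log K_n(i)\le\re\xi(i)$. By (\ref{growth}) we have $\liminf\sigma_n/\sqrt n\le1$. Since $\sigma_n=c\,n^{d/r}(1+O(1/n))$, this proves (\ref{sigma}).

We also need a sharper upper bound for $K_n(i)$. The curve $\im\xi(z)=\im\xi(i)$ joins a point of $E^\circ$ to $i$, and its length in the variable $\xi$ is $\re\xi(i)$. In this variable $L$ has leading coefficient $1$. So the vector $\mathbf y=(\rho_n^{-j}d^jy_n/d\xi^j)_{j=0}^{r-1}$ satisfies
$$d\mathbf y/d\xi=(\rho_n\Pi+O(1))\,\mathbf y$$
along the curve, where $\Pi$ is a cyclic permutation matrix. At the initial point $\mathbf y=O(n^C)$ by section 6. Gronwall's inequality gives $|y_n(i)|\le Cn^Ce^{\sigma_n\re\xi(i)}$. With (\ref{Riesz}) and (\ref{sigma}) we obtain
\begin{equation}\label{upper}
\log K_n(i)\le2\eta_n\re\xi(i)+O(\log n).
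\end{equation}

Suppose now that $V$ has a pole at a finite endpoint. In case J we may assume that this endpoint is $1$. Since $w_1$ is integrable, $w_1\le Ce^{-c/t}$ at a small distance $t$ from the endpoint. Put $\delta=\eta_n^{-3/4}$ and
$$p(x)=xL_{n-1}(x-\delta)\ \text{ in case L},\qquad p(x)=(1-x)T_{n-1}(x+\delta(1+x))\ \text{ in case J}.$$
The linear factor makes a possible mass at the endpoint irrelevant.

The argument of $L_{n-1}$ or $T_{n-1}$ leaves $E$ only when $x$ is within $2\delta$ of the endpoint. There we have
$$|p|\le\exp(C\eta_n\sqrt\delta)=\exp(C\eta_n^{5/8}),\qquad w_1\le C\exp(-c\eta_n^{3/4}).$$
On the rest of $E$, the integral of $|p|^2d\mu$ is bounded in case J. In case L it is $O(n^C)$, by the bound $w_1\le C(1+x)^Ce^{-x}$ and the Laguerre recurrence relation. Hence $\|p\|=O(n^C)$.

In case L we have $\re(-\xi'(i))=1/\sqrt2$, and in case J we have $\re((1+i)\xi'(i))=1/\sqrt2$. So (\ref{Perron}) gives
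$$\log|p(i)|\ge\eta_n\re\xi(i)+c\,\eta_n\delta-O(\log n).$$
Since $K_n(i)\ge|p(i)|^2/\|p\|^2$ and $\eta_n\delta=\eta_n^{1/4}$, this contradicts (\ref{upper}).

Thus $V$ has no finite poles, and $w_1$ is a constant multiple of $w$. Integrability gives $\alpha,\beta>-1$. This proves the necessity in Theorem \ref{T1}, together with the statements about $r$, $a_r$ and $\kappa$.

\section{The existence of the differential equation}

The unconditional basis property does not change when the norm is replaced by an equivalent one. So we may take $h=1$ in (\ref{mu}). If there are no masses, the classical second order equation does the job. Otherwise let $q$ be the monic polynomial with simple zeros at the endpoints that carry a mass.

The weight $q^2w$ is again classical, and its exponent at each zero of $q$ exceeds $1$. Let $\hat p_n$ be its orthonormal polynomials and $\A$ its operator (\ref{class}). The eigenvalue $\theta_n$ of $\A$ is a polynomial in $n$ of degree $e$, where $e=1$ in case L and $e=2$ in case J.

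Let $\A_0$ be the operator (\ref{class}) with parameter $-1$ at the zeros of $q$, and with the exponent of $w$ at any other endpoint. Then $q^{-1}\A_0$ has polynomial coefficients, and it annihilates the polynomials of degree less than $\deg q$. A direct computation gives
$$q^{-1}\A_0(qu)=(\A_1+c_0)u,$$
where $c_0>0$ and $\A_1$ is obtained from $\A_0$ by changing each parameter $-1$ to $1$.

Put $\B=\A-\A_1$. In case L this is a multiple of $D$. In case J it is a combination of $(x+1)D$ and $(x-1)D$, which occur only if there is a mass at $1$ or $-1$ respectively. For a positive integer $k$ we define
\begin{equation}\label{Lk}
L=q\,(\A+1)^k(\A+\B)\,q^{-1}\A_0.
\end{equation}
This operator has polynomial coefficients and order $2k+4$. It annihilates the polynomials of degree less than $\deg q$, and
$$L(qu)=q\,(\A+1)^k\mathcal M u,\qquad \mathcal M=(\A+\B)(\A-\B+c_0).$$

It suffices to show that $(\A+1)^k\mathcal M$ has eigenpolynomials $u_n$ of degree $n$ that form a Riesz basis of $L^2(q^2w)$. Indeed, the $qu_n$ then form a Riesz basis of the subspace of $L^2(\mu)$ of functions vanishing at the mass points. The monomials of degree less than $\deg q$ span a complement of this subspace.

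We work with the upper triangular matrices of these operators in the basis $\{\hat p_n\}$. First we show that
\begin{equation}\label{Bent}
|\B_{ln}|\le Cn^{e-1},\qquad l\le n,\quad n\ge1.
\end{equation}
In case L let $\gamma=\alpha+2$. Then (\ref{Bent}) follows from $DL_n^{(\gamma)}=-\sum_{l<n}L_l^{(\gamma)}$, because the norms of the $L_n^{(\gamma)}$ increase with $n$.

In case J it suffices by symmetry to consider $(x+1)D$ and the weight $\hat w=(1-x)^{\gamma}(1+x)^{\delta}$ with $\gamma>1$. The diagonal entries are $n$. For $l<n$, integration by parts and orthogonality give
$$\int(1+x)\hat p_n'\hat p_l\,\hat w\,dx=2\gamma\,\hat p_l(1)\int\frac{\hat p_n\hat w}{1-x}\,dx
=2\gamma\,\frac{\hat p_l(1)}{\hat p_n(1)}\int\frac{\hat p_n^2\hat w}{1-x}\,dx.$$
The identity $\int((1+x)\hat p_n^2\hat w)'dx=0$ shows that the last integral equals $(2n+\gamma+\delta+1)/(2\gamma)$. Since $\hat p_n(1)\asymp(n+1)^{\gamma+1/2}$, we obtain (\ref{Bent}).

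We have $\mathcal M=\A^2+c_0\A+(\B\A-\A\B)+c_0\B-\B^2$. So (\ref{Bent}) gives
$$|\mathcal M_{ln}|\le C(n-l)n^{2e-2},\qquad l<n.$$
The operators $\A+\B$ and $\A-\B$ are of the form (\ref{class}). From their eigenvalues we see that $m_n=\mathcal M_{nn}$ is a monic polynomial in $n$ of degree $2e$ with nonnegative coefficients. Hence $m_n-m_l\ge(n-l)n^{2e-1}$.

The numbers $\Lambda_n=(\theta_n+1)^km_n$ are therefore strictly increasing. So there are eigenpolynomials $u_n=\sum_{l\le n}t_{ln}\hat p_l$ with $t_{nn}=1$, and
$$(\Lambda_n-\Lambda_l)\,t_{ln}=(\theta_l+1)^k\sum_{l<j\le n}\mathcal M_{lj}t_{jn}.$$
For $l<j\le n$ we have $\Lambda_n-\Lambda_l\ge(\theta_j+1)^k(m_j-m_l)$. Moreover $(\theta_n+1)/(n+1)$ is nondecreasing, because $\theta_n=n$ or $\theta_n=n(n+a)$ with $a>1$. Consequently, for $l<n$,
$$|t_{ln}|\le\sum_{l<j\le n}H_{lj}|t_{jn}|,\qquad H_{lj}=\frac{C}{j+1}\left(\frac{l+1}{j+1}\right)^k,$$
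where $C$ does not depend on $k$.

All row sums and column sums of the strictly upper triangular matrix $H$ are at most $C/k$. By Schur's test $\|H\|\le C/k$. Iterating the last inequality shows that $(t_{ln})-I$ is dominated entrywise by $H+H^2+\cdots$. For $k>2C$ its norm is therefore less than $1$. Then $(t_{ln})$ is bounded and invertible, and $\{u_n\}$ is a Riesz basis. This completes the proof of Theorem \ref{T1}.

\section{The order of the differential equation}

We now prove Theorem \ref{T2}. The implication (ii)$\Rightarrow$(i) is trivial. The implication (iii)$\Rightarrow$(ii) is classical if there are no masses, and is proved in \cite{KKLag,KKJac} otherwise.

Assume (i). Then $\kappa=1$, so $\mu$ has the form (\ref{mu}) with constant $h$. Suppose that an endpoint with exponent $\alpha$ carries a mass. We move this endpoint to $0$, so that the support is $[0,\infty)$ or $[0,1]$. We scale $\mu$ so that its density is asymptotic to $x^{\alpha}$ at $0$. We keep the normalization of the eigenvalues from section 7 and write $\eta=\eta_n$. By (\ref{Riesz}) and (\ref{sigma}),
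\begin{equation}\label{Bern}
\|Lp\|\le C\eta^{2m}\|p\|,\qquad\deg p\le n+3r.
\end{equation}

Take $\gamma$ in (\ref{Phi}) large in terms of $r$ and $\alpha$. Let $\mathcal F$ be the space of linear combinations of the functions $t^l\Phi^{(j)}(t)$ with $1\le l\le3r$ and $0\le j\le r$. To $f\in\mathcal F$, written as such a combination, we associate the same combination $f_n$ of the polynomials $(\eta^2x)^l\eta^{-2j}\Phi_n^{(j)}(x)$. Then $f_n(0)=0$, and $f_n(t/\eta^2)\to f(t)$ locally uniformly in $\C$.

Let $f,g\in\mathcal F$, and let $a,b,a',b'$ be integers between $0$ and $r$. By (\ref{Phi}) and dominated convergence,
\begin{equation}\label{scale}
\eta^{2\alpha+2+2(a-b)+2(a'-b')}\int_{x>0}x^af_n^{(b)}\,\overline{x^{a'}g_n^{(b')}}\,d\mu
\to\int_0^{\infty}t^af^{(b)}\,\overline{t^{a'}g^{(b')}}\,t^{\alpha}dt.
\end{equation}
For large $\gamma$ the region $x\ge1/2$, including a possible mass at $1$, contributes nothing to the limit. In particular $\|f_n\|=O(\eta^{-\alpha-1})$. The polynomials $\eta^{\alpha+1}f_n$ vanish at $0$ and concentrate near $0$, so they tend weakly to zero in $L^2(\mu)$.

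Let $\nu$ be the largest value of $b-a$ among the terms $x^aD^b$ of $L$. Since $a_r$ has a zero of order exactly $m$ at $0$, we have $\nu\ge m$. Written in the variable $t$, the sum of the terms with $b-a=\nu$ is
$$L_0=t^{-\nu}\pi(\vartheta),\qquad\vartheta=t\frac{d}{dt},$$
where $\pi\not\equiv0$ is a polynomial of degree at most $r$. Choose $l$ with $r\le l\le2r$ and $\pi(l)\ne0$, and take $f=t^l\Phi$. Then $L_0f\not\equiv0$, so (\ref{scale}) gives $\|Lf_n\|\ge c\eta^{2\nu}\|f_n\|$. By (\ref{Bern}) we conclude that $\nu=m$. Hence $\deg\pi=2m$.

Since $L_0$ has polynomial coefficients, $\pi(0)=\cdots=\pi(m-1)=0$. For $f=t^m\Phi$ we have $(Lf_n)(0)=\pi(m)\eta^{2m}$. Because $0$ carries a mass,
$$|(Lf_n)(0)|\le C\|Lf_n\|\le C\eta^{2m-\alpha-1}.$$
As $\alpha>-1$, we get $\pi(m)=0$ as well.

Next we use the compactness of $G-I$. Let $f,g\in\mathcal F$, and let $\mathbf f,\mathbf g\in\ell^2$ be the coefficient sequences of $\eta^{\alpha+1}f_n$ and $\eta^{\alpha+1}g_n$ in the basis $\{y_k\}$. They tend weakly to zero, so $(G-I)\mathbf f$ and $(G-I)\mathbf g$ tend to zero in norm. On their supports we have $\lambda_k=O(\eta^{2m})$. We also have $\im\lambda_k=o(\eta^{2m})$ there, because the leading coefficient of $\lambda_k$ is real. With $\Lambda=\operatorname{diag}(\lambda_k)$ it follows that
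$$\eta^{2\alpha+2}\big(\langle Lf_n,g_n\rangle-\langle f_n,Lg_n\rangle\big)
=\langle G\Lambda\mathbf f,\mathbf g\rangle-\langle G\mathbf f,\Lambda\mathbf g\rangle=o(\eta^{2m}).$$
The mass at $0$ does not contribute to the left-hand side, since $f_n(0)=g_n(0)=0$. So (\ref{scale}) gives
\begin{equation}\label{sym}
\int_0^{\infty}(L_0f)\,\overline g\,t^{\alpha}dt=\int_0^{\infty}f\,\overline{L_0g}\,t^{\alpha}dt,\qquad f,g\in\mathcal F.
\end{equation}

The formal adjoint of $L_0$ for the weight $t^{\alpha}$ is $L_0^{\dagger}=t^{-m}\overline\pi(m-\alpha-1-\vartheta)$, where $\overline\pi$ has the conjugate coefficients. Take $f=t^l\Phi$ with $r\le l\le2r$. Then $g=(L_0-L_0^{\dagger})f$ belongs to $\mathcal F$. Integration by parts in (\ref{sym}) produces no boundary terms, and it gives $\int_0^\infty|g|^2t^{\alpha}dt=0$. The lowest term of $g$ therefore vanishes, that is,
$$\pi(l)=\overline\pi(m-\alpha-1-l).$$
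This holds for $r+1$ values of $l$, so it holds identically.

The polynomial $\pi$ of degree $2m$ thus vanishes on both of the sets
$$\{0,1,\ldots,m\}\quad\text{and}\quad\{-\alpha-1,-\alpha,\ldots,m-\alpha-1\}.$$
Each set has $m+1$ elements, so they have at least two elements in common. Hence $\alpha$ is an integer and $m-\alpha-1\ge1$. This proves (iii) and the bound $r\ge2\alpha+4$.

\section{Some remarks}

The inequality (\ref{osc}) cannot be improved. Take the Chebyshev polynomials of the first kind and $d\mu=h(x)(1-x^2)^{-1/2}dx$. Their norms in $L^2(\mu)$ converge to a positive limit. So $G$ is a compact perturbation of a multiple of the matrix of multiplication by $h$, and equality holds in (\ref{osc}).

Determinacy cannot be omitted from either theorem. Let $\{Y_n\}$ be any sequence of monic polynomials with $\deg Y_n=n$. Take total mass $1$ and $B_n=0$. Both $P_n$ and $\|Y_n-P_n\|$ depend only on $A_1,\ldots,A_{n-1}$. So we can choose the $A_n$ successively in such a way that
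$$\|Y_n-P_n\|\le2^{-n}\|P_n\|\quad\text{and}\quad|p_n(i)|\le2^{-n},\qquad n\ge1.$$
The resulting moment problem is indeterminate. For any of its N-extremal solutions $\mu$ the polynomials are dense in $L^2(\mu)$ \cite{Akh}. The normalized $Y_n$ then form a Riesz basis for which $G-I$ is a Hilbert--Schmidt matrix. Under exact orthogonality determinacy is automatic by \cite{CS}, but our proof does not show this.

Theorem \ref{T1} describes all the measures, but it gives only necessary conditions on the operators. It shows, for instance, that an operator of odd order never has an unconditional basis of eigenpolynomials for a determinate measure. The same holds if its leading coefficient has three distinct zeros. We do not determine which operators with $a_r=s^m$ have such a basis, nor the least possible order for a given measure.

The following table summarizes the results for determinate measures.
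$$\begin{array}{|l|l|l|}
\hline
\text{polynomial solutions of (\ref{DV})} & \text{factor }h & \text{mass at an endpoint}\\
\hline\hline
\text{orthogonal} & \text{constant} & \text{exponent in }\{0,1,2,\ldots\}\\
\hline
\text{Riesz basis, }G-I\text{ compact} & \text{constant} & \text{exponent in }\{0,1,2,\ldots\}\\
\hline
\text{unconditional basis} & \text{bounded above and below} & \text{any exponent}>-1\\
\hline
\end{array}$$

\end{document}
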